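\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\K}{\mathbf{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ub}{\bar u}
\newcommand{\pb}{\bar\psi}
\newcommand{\pt}{\partial_t}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OD}{O_{1/\Delta}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Failure of the inviscid limit in convex domains]
{Failure of the inviscid limit in planar nonsmooth convex domains}
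\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Euler and the no-slip Navier--Stokes equations on a bounded convex planar domain whose steady flow of constant vorticity violates the Osgood condition. Examples are all convex polygons with an obtuse angle, and a domain of class $C^{1,\alpha}$ for every $\alpha<1$. We show that unforced Euler solutions with smooth vorticity, whose data converge to this flow in $L^2$, can stay a fixed distance away from it at an arbitrarily early time.

As a consequence, the vanishing viscosity limit with $L^2$-convergent data fails in these domains, with no forcing and for a limit datum with smooth vorticity. Kato's criterion fails as well. Among convex polygons, the instability is absent exactly for rectangles and non-obtuse triangles.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $\Omega\subset\R^2$ is open, bounded and convex. We compare the Euler system
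\begin{equation}\label{P}\tag{P}
\pt u+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0,\qquad u\ \text{tangent to }\partial\Omega,
\end{equation}
with the Navier--Stokes system under the no-slip condition,
\begin{equation}\label{NS}\tag{P$_\nu$}
\pt u^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\qquad \dv u^\nu=0,\qquad u^\nu|_{\partial\Omega}=0 .
\end{equation}
In Kato's formulation \cite{Kato}, the inviscid limit problem asks whether $u^\nu\to u$ as $\nu\to0$, given that $u$ is regular, $u^\nu(0)\to u(0)$ in $L^2$, and $f^\nu\to0$ in $L^1(0,T;L^2)$. For smooth domains Kato proved that this happens if and only if the dissipation $\nu\int_0^T\|\nabla u^\nu\|_{L^2}^2$ tends to zero. The criterion has many refinements, see \cite{TW,BT,MM}, but the question itself is open. The proof of the criterion rests on the stability of $u$ in the energy norm.

The motivation for this article is the theory of \eqref{P} in convex domains. Weak solutions were constructed by Taylor \cite{Tay} and by Bardos, Di Plinio and Temam \cite{BDT}. The latter authors also carried Yudovich's energy method \cite{Y1,Y2} over to the rectangle, and it was then extended to all corners of aperture at most $\frac\pi2$ \cite{LMW,DT}. Beyond this range uniqueness has been obtained by Lagrangian arguments, which give no stability in $L^2$; see \cite{LZ,HZ,AN}. In particular, Han and Zlato\v s \cite[Theorem 1.1]{HZ} proved that in every convex domain a bounded initial vorticity which is constant near $\partial\Omega$ generates exactly one solution with bounded vorticity. Uniqueness is now known to fail in the whole plane for unbounded vorticity \cite{Choi,HQSZ,Coi}. Here the limit flow always has smooth vorticity, and it is the unique Yudovich solution with its datum.

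Let $\pb$ solve $-\Delta\pb=1$ in $\Omega$, $\pb=0$ on $\partial\Omega$. Then $\ub=-\nabla^\perp\pb$ is the steady solution of \eqref{P} with vorticity one. Denote by $\mathsf S$ the symmetric part of $\nabla\ub$. Our only hypothesis on the convex domain is the failure of Osgood's condition:
\begin{equation}\label{N}\tag{N}
\int_0\frac{dr}{r\,\sigma(r)}<\infty,\qquad \sigma(r):=\max\{|\mathsf S(x)|:\dist(x,\partial\Omega)\ge r\}.
\end{equation}
It holds in every convex polygon with an obtuse angle, and in a convex domain of class $C^{1,\alpha}$ for all $\alpha<1$ (Proposition \ref{examples}).

We prove two results under \eqref{N}. The first, Theorem \ref{Th1}, says that $\ub$ is instantaneously unstable in $L^2$. There are arbitrarily small times $T'$ and unforced solutions $u_j$ of \eqref{P}, with smooth vorticity equal to one near $\partial\Omega$, such that $u_j(0)\to\ub$ in $L^2$ while $u_j(T')$ does not converge to $\ub$, even weakly. So the restriction on the angles in \cite{BDT,LMW,DT} is necessary for energy stability.

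The second, Theorem \ref{Th2}, answers Kato's question in the negative for these domains. There is a datum $u_0$ with smooth vorticity, and there are solutions of \eqref{NS} with $f^\nu=0$ and $u^\nu(0)\to u_0$ in $L^2$, which do not converge to the Euler solution. Moreover, vanishing dissipation does not imply convergence. We know of no earlier counterexample in a fixed convex domain with a limit datum of smooth vorticity. The approximating data are allowed to depend on $\nu$, as in \cite{Kato}, and the case of a smooth boundary remains open; see Subsection \ref{open}.

The proof of Theorem \ref{Th1} has three parts. We first find a subsolution, in the sense of De Lellis and Sz\'ekelyhidi \cite{DS}, whose Reynolds stress draws a fixed amount of energy from the strain of $\ub$, starting from an arbitrarily small amount. For related questions on weak--strong uniqueness and on converses to the relative energy inequality, see \cite{BSW,Conv}. We then replace the subsolution by a large system of point vortices that repel one another with small total strength. This uses one layer of concentrated Mikado flows \cite{DaS,MS}. Finally, the repulsions are produced inside the fluid, by a single fast dipole of negligible energy that bounces between the vortices. Moving dipoles were used as carriers of stress by Bru\`e, Colombo and Kumar \cite{BCK}, and Dorsz and Glass \cite{DG} control a vortex system through one externally driven vortex. Our dipole is not driven. Its itinerary, and a feedback which suppresses all instabilities, are encoded in the initial datum by means of the intermediate value theorem and Browder's continuation theorem \cite{Br}.

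\subsection*{Plan of the paper.} Section \ref{s2} shows that concentrated vortices follow the point vortex system, with polynomial bounds. Section \ref{s3} contains the subsolution and its discretization. Section \ref{s4} describes one bounce of the dipole, and Section \ref{s5} assembles the unforced solutions. The main theorems are stated and proved in Section \ref{s6}. Section \ref{s7} treats polygons without obtuse angles and lists open problems.

\subsection*{Notation.} We write $Jx=x^\perp=(-x_2,x_1)$ and $\dist(x)=\dist(x,\partial\Omega)$. The Dirichlet Green function is $G(x,y)=-\frac1{2\pi}\log|x-y|+g(x,y)$, and $G$ also denotes the Green operator. The Biot--Savart law is $\K=-\nabla^\perp G$, and $\mathsf k(x)=x^\perp/(2\pi|x|^2)$. In a convex domain (see \cite{Fromm,Gris}),
\begin{equation}\label{cvx}
\tfrac14\dist^2\le\pb\le C\dist,\qquad |\nabla G(x,y)|\le \frac C{|x-y|},\qquad \|\K f\|_{H^1}\le C\|f\|_{L^2}.
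\end{equation}
Let $\mathcal D=\{\K(1+m):m\in C_c^\infty(\Omega)\}$. A \emph{regular solution} on $[0,T]$ is a field $u=\K(1+m)$ with $m\in C_c^\infty([0,T]\times\Omega)$ and $\pt m+u\cdot\nabla m=0$. It solves \eqref{P}, and by \cite{HZ} it is the Yudovich solution with its datum. We put
\[
\E(m)=\int\pb\, m+\frac12\int m\,Gm=\frac12\|\K(1+m)\|_{L^2}^2-\frac12\|\ub\|_{L^2}^2 .
\]
Constants $C$, and those in $O(\cdot)$, are independent of the large parameters. If $A$ is a large parameter, $X=O_A(Y)$ means $|X|\le A^{C}Y$ with an absolute exponent $C$.

\section{Concentrated vortices in a bounded convex domain}\label{s2}

\subsection{Point vortices and struts}
Point vortices $z=(z_i)$ with circulations $\gamma_i$, placed in the flow $\ub$, obey $\dot z_i=b_i(z)$, where
\[
H(z)=\sum_i\gamma_i\pb(z_i)+\sum_{i<j}\gamma_i\gamma_jG(z_i,z_j)+\frac12\sum_i\gamma_i^2g(z_i,z_i),\qquad \gamma_ib_i=-J\nabla_{z_i}H .
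\]
A force $F_i$ acting on the $i$-th vortex adds $JF_i/\gamma_i$ to its velocity. A \emph{strut} of intensity $\phi_{ij}=\phi_{ji}\ge0$ is a repulsion between two vortices. The forces and the \emph{load} of a system of struts are
\[
F_i=\sum_j\phi_{ij}\frac{z_i-z_j}{|z_i-z_j|},\qquad \mathrm{load}=\sum_{i<j}\phi_{ij}|z_i-z_j| .
\]
For every Lipschitz vector field $\zeta$,
\begin{equation}\label{load}
\Big|\sum_iF_i\cdot\zeta(z_i)\Big|\le\mathrm{Lip}(\zeta)\cdot\mathrm{load}.
\end{equation}

\subsection{Desingularization with polynomial bounds}
We cannot afford the exponentially small cores required by the classical theory \cite{MP}, because their energy would be too large. The next lemma combines Turkington's energy argument \cite{Tur} with the iteration used in \cite{BM}. A closely related confinement theorem is due to Meyer \cite{Mey}. We need uniformity in the number of vortices, so we give the proof.

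Fix a smooth radial nonincreasing probability density $\varpi$ supported in the unit disc. Consider the solution $\K(1+m)$ of \eqref{P} with $m=\sum_i\gamma_i\varpi_i$, where $\varpi_i$ is transported by the flow and $\varpi_i(0,x)=\eps^{-2}\varpi((x-z_i(0))/\eps)$. Let $z_i(t)$ be the center of mass of $\varpi_i(t)$.

\begin{lemma}\label{cores}
Let $Q\subset\Omega$ be compact. There is $C_0$ such that the following holds for large $A$ and $\eps\le A^{-C_0}$. Assume there are at most $A$ vortices, with $A^{-1}\le|\gamma_i|\le1$. As long as $t\le1$ and the centers stay in $Q$ at mutual distances at least $A^{-1}$,
\[
\supp\varpi_i(t)\subset B(z_i(t),\eps^{1/4}),\qquad |\dot z_i-b_i(z)|\le\eps .
\]
\end{lemma}

\begin{proof}
By continuity it suffices to assume the inclusion and improve it. Let $I$ be the supremum over $i$ and $t$ of $\int|x-z_i|^2\varpi_i$, so that $I\le\eps^{1/2}$.

The singular self-interaction does not move the center. Taylor's formula therefore gives $\dot z_i=b_i(z)+O_A(I)$, and $H(z)$ varies by $O_A(I)$. The conserved energy is
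\[
\E(m)=H(z)+\sum_i\gamma_i^2S(\varpi_i)+O_A(I),\qquad S(\varpi_i)=-\frac1{4\pi}\iint\log|x-y|\,\varpi_i(x)\varpi_i(y).
\]
The deficits $\mathfrak d_i=S(\varpi_i(0))-S(\varpi_i(t))$ are nonnegative by the Riesz rearrangement inequality. Hence $\mathfrak d_i=O_A(I)\le1$.

We claim that $\varpi_i$ has mass at most $\mathfrak d_i$ outside a disc of radius $C\eps$. Rescale to $\eps=1$. The density is bounded and $\mathfrak d_i\le1$, so some $x_0$ in the support satisfies $\int\log^+|x-x_0|\,\varpi_i\le C$. Thus $B(x_0,R_1)$ carries mass $\frac34$, for a constant $R_1$. Let $k$ be the mass outside $B(x_0,R_2)$. Move it, preserving area, into $B(x_0,2)\setminus\supp\varpi_i$. This increases $4\pi S$ by at least
\[
2k\big[\tfrac34\log(R_2-R_1)-\tfrac14\log(R_2+2)-C\big],
\]
which exceeds $4\pi k$ if the constant $R_2$ is large. The Riesz inequality gives $k\le\mathfrak d_i$, as claimed. Consequently $I\le C\eps^2+O_A(\eps^{1/2}I)$. So $I\le C\eps^2$, and the bound on $\dot z_i$ follows.

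It remains to confine the support. Let $\xi=x-z_i$, and let $M(t)$ be the Hessian at $z_i$ of $\pb+\gamma_ig(\cdot,z_i)+\sum_{j\ne i}\gamma_jG(\cdot,z_j)$. Both $M$ and $\dot M$ are $O_A(1)$. A particle of the $i$-th vortex satisfies
\[
\dot\xi=\gamma_i\mathsf k(\xi)-JM\xi+\gamma_iU+O_A(|\xi|^2+\eps^2),\qquad U=\int\big(\mathsf k(x-y)-\mathsf k(\xi)\big)\varpi_i(y)\,dy .
\]
The first two terms are tangent to the level sets of $\tilde r=|\xi|\exp(-\pi\,\xi\cdot M\xi/\gamma_i)$. Therefore
\begin{equation}\label{rt}
\tfrac d{dt}\tilde r=\gamma_iU\cdot\nabla\tilde r+O_A(|\xi|^2+\eps^2).
\end{equation}
Let $\mathfrak m(r)\le C\eps^2/r^2$ be the supremum in time of the mass of $\{|\xi|>r\}$. Take $r$ comparable to $\eps^{1/3}$ and $r\le|\xi|\le2r$. Since the first moment about $z_i$ vanishes,
\[
U=\int_{|y-z_i|>r/2}\mathsf k(x-y)\varpi_i(y)\,dy+O(\eps^2/r^3).
\]
Differentiate $\int\chi(\tilde r/r)\varpi_i$, where $\chi=0$ on $[0,\frac54]$ and $\chi=1$ on $[\frac74,\infty)$. After symmetrization in $x$ and $y$, the last integral contributes at most $C\mathfrak m(r/2)^2/r^2$. We obtain $\mathfrak m(2r)=O_A(\eps^{1/3}\mathfrak m(r/2))$. After $24$ iterations, $\mathfrak m(r_1)=O_A(\eps^8)$ for some $r_1=C\eps^{1/3}$. This mass has density at most $C\eps^{-2}$, so it induces a velocity $O_A(\eps^3)$. By \eqref{rt}, $\frac d{dt}\tilde r=O_A(\eps^{2/3})$ when $2r_1\le|\xi|\le4r_1$. Hence no particle reaches $|\xi|=4r_1$, and $4r_1<\frac12\eps^{1/4}$.
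\end{proof}

\section{A vortex system driven by a small load}\label{s3}
From here to the end of Section \ref{s5} we assume \eqref{N} and fix $T\in(0,1]$.

\subsection{The subsolution}
\begin{lemma}\label{sub}
There is $c_0>0$ with the following property. For every $\delta\in(0,c_0)$ there are $T_*\le T/2$, a function $m\in C_c^\infty([0,T_*]\times\Omega)$ with $m(0)=0$ and $|m|\le\frac12$, and a finite sum $R=\sum_na_n(t,x)^2\,\e_n\otimes\e_n$, such that $v=\K(1+m)$ and $E=\frac12\int\tr R$ satisfy
\begin{gather}
\pt m+v\cdot\nabla m=-\curl\dv R,\label{sub1}\\
\E(m)+E=\delta,\qquad E(T_*)=2c_0 .\label{sub2}
\end{gather}
Here the $\e_n$ are constant unit vectors, and the $a_n$ are smooth and supported in fixed disjoint discs compactly contained in $\Omega$. Along each trajectory of $v$, the function $\pb$ changes by a factor of at most $9$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $\Omega$. Let $r_n=4^{-n}r_0$, with $r_0$ small, and $2c_0=r_0^8$. The entries of the traceless matrix $\mathsf S$ are harmonic. So there are $x_n$ with $\dist(x_n)=r_n$ and unit vectors $\e_n$ with $\e_n\cdot\mathsf S(x_n)\e_n=-\sigma(r_n)$. Let $\eta_n=r_n^{-1}\eta((x-x_n)/r_n)$, where $\eta\in C_c^\infty(B(0,\frac12))$ is radial and $\int\eta^2=1$. Take smooth functions $\chi_n$ with $\sum_{n\ge0}\chi_n^2=1$ on $(0,r_0^8]$ and $\supp\chi_n\subset(r_{n+1}^8,r_{n-1}^8)$. We solve \eqref{sub1} together with
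\[
a_n=\sqrt{2E}\,\chi_n(E)\,\eta_n,\qquad E'=-\int R:\nabla v,\qquad E(0)=\delta,
\]
and stop when $E=2c_0$ or $t=1$. The first identity in \eqref{sub2} is the energy balance. By the particle trajectory method \cite{MP}, a smooth solution exists as long as $m$ is bounded and supported in a compact subset of $\Omega$.

Write $m=\sum m_n$, where $m_n$ is generated by the $n$-th term of $R$. Its source is bounded by $Cr_n^4$, so $|m_n|\le Cr_n^4$. Hence $|m|\le\frac12$, and $\psi=G(1+m)$ lies between $\frac12\pb$ and $\frac32\pb$.

Assume for the moment that $|\pt\psi|\le\frac12\pb$. Since $v\cdot\nabla\psi=0$, the function $\psi$ changes along trajectories by a factor of at most $e$. This gives the last assertion of the lemma. By \eqref{cvx} it also gives $\dist\ge d_n:=cr_n^2$ on $\supp m_n$. Let $y\in\supp m_n$. If $|x-y|\ge d_n/2$, Harnack's inequality yields $|\nabla_yG(x,y)|\le CG(x,y)/d_n$. Otherwise $\pb(x)\ge d_n^2/16$, and we use \eqref{cvx}. Thus
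\[
|\pt\psi(x)|\le Cr_0^4\pb(x)+\sum_n\int|\nabla_yG(x,y)|\,|v\,m_n|\,dy\le C\sum_n\frac{r_n^4}{d_n}\,\pb(x)\le Cr_0^2\,\pb(x).
\]
For small $r_0$ this closes the bootstrap.

Suppose $E$ has been increasing so far and $\chi_n(E)\ne0$. Only the terms of index at least $n-1$ have acted, so $|\K m|\le Cr_n^4$. By the mean value property and an integration by parts,
\[
\int\eta_n^2\,\e_n\cdot\nabla v\,\e_n=-\sigma(r_n)+O(r_n^3)\le-\tfrac12\sigma(r_n).
\]
So $E$ keeps increasing, and it goes from $r_{n+1}^8$ to $r_n^8$ within time $C/\sigma(r_n)$. By \eqref{N}, the sum of these times is at most $T/2$ when $r_0$ is small, whatever the value of $\delta$.
\end{proof}

\subsection{Discretization}
We now fix $\delta$ and the objects of Lemma \ref{sub}. Constants may depend on them. The drift $\beta$ below leaves room for some auxiliary vortices to be added in Section \ref{s5}.

\begin{proposition}\label{disc}
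There is a compact convex set $Q_0\subset\Omega$ with the following property. For every large $\lambda$ there are $L\in[\lambda,\lambda^C]$ and at most $L$ circulations with
\[
L^{-1}\le|\gamma_i|\le\lambda^{-1},\qquad \sum\gamma_i^2\le C\lambda^{-2},
\]
such that, for all measurable $\beta_i:[0,T_*]\to\R^2$ bounded by $L^{-1}$, there are Lipschitz paths $Z=Z^\beta$ in $Q_0$ and struts $0\le\phi_{ij}(t)\le L$ with
\begin{equation}\label{nom}
\gamma_i\dot Z_i=\gamma_i\big(b_i(Z)+\beta_i\big)+JF_i .
\end{equation}
Moreover, for all $t$:
\begin{itemize}
\item[(a)] $|Z_i-Z_j|\ge L^{-1}$, $|\dot Z_i|\le L$, $|Z^\beta-Z^0|\le L\sup|\beta|$, and $Z^\beta(0)=Z^0(0)$;
\item[(b)] the load is at most $C\lambda^{-1/2}$, and $H(Z)=\delta+O(\lambda^{-1/2})$;
\item[(c)] for scalar, respectively vector, functions with $\|\zeta\|_{C^1}\le1$,
\[
\sum\gamma_i\zeta(Z_i)=\int\zeta\,m(t)+O(\lambda^{-1/2}),\qquad \sum\gamma_i\,b_i(Z)\cdot\zeta(Z_i)=O(1).
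\]
\end{itemize}
\end{proposition}

\begin{proof}
\textsc{Step 1. Anchors.} Struts can only push, so we surround the working region with vortices to push against. Fix a smooth convex open set $D\Subset\Omega$ containing the supports of $m(t)$ and $R(t)$ for all $t$. By Lemma \ref{sub}, trajectories of $v$ that pass close enough to $\partial\Omega$ never meet $\overline D$. By compactness in $t$, we find finitely many such trajectories $y_a(t)$ whose convex hull contains $\overline D$ in its interior at every time. We call them \emph{anchors}.

For $x\in\overline D$ and $Y=(Y_a)$ near $y(t)$, there are smooth scalars $\mathsf p_a(x,Y)>0$ and smooth vectors $\mathsf q_a(x,Y)$ with
\begin{equation}\label{bary}
\sum_a\mathsf p_a\,(x-Y_a)=0,\qquad \sum_a(x-Y_a)\otimes\mathsf q_a=\mathrm{Id}.
\end{equation}
Indeed, take $\mathsf p_a=\exp(\xi\cdot(x-Y_a))$, where $\xi$ minimizes the sum of these exponentials, and $\mathsf q_a=\big(\sum_{a'}(x-Y_{a'})^{\otimes2}\big)^{-1}(x-Y_a)$.

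We make the anchors point vortices of circulation $\lambda^{-1}$, subject to the forces
\begin{equation}\label{base}
2\lambda^{-2}\int_D\mathsf p_a(x,y)(y_a-x)\,dx .
\end{equation}
We then solve \eqref{sub1} again, with the same $R$ and the same initial data, adding their velocity field to $v$. The anchors stay away from $\overline D$. So in Lagrangian variables this is an ordinary differential equation that depends smoothly on $\lambda^{-1}$. For large $\lambda$ its solution exists on $[0,T_*]$ and differs from the previous one by $O(\lambda^{-1})$ in every $C^k$ norm. In the rest of this proof $m,v,y$ denote the perturbed objects. Then \eqref{sub2} holds up to $O(\lambda^{-1})$.

\smallskip\noindent\textsc{Step 2. Oscillations.} By rescaling a fixed profile, choose a smooth $\lambda^{-1}$-periodic function $W$ with mean zero and mean square one. It is supported in one interval of length $\lambda^{-2}$ per period, and $|W|\le C\lambda^{1/2}$. Let $\Phi_1,\Phi_2$ be periodic with mean zero, $\Phi_1'''=W$ and $\Phi_2''=W^2-1$. Then $\|\Phi_1\|_{C^2}\le C\lambda^{-3/2}$ and $\|\Phi_2\|_{C^1}\le C\lambda^{-1}$. Set
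\[
\chi=\sum_na_n\Phi_1(\e_n^\perp\cdot x),\qquad w=\nabla^\perp\Delta\chi,\qquad u=v+w,\qquad \mu=m+\curl w .
\]
We have $w=-\sum a_nW\e_n+O(\lambda^{-3/2})$, so $\|w\|_{L^1}\le C\lambda^{-1/2}$ and $\frac12\|w\|_{L^2}^2=E+O(\lambda^{-1})$. Therefore
\begin{equation}\label{enmu}
\E(\mu)=\delta+O(\lambda^{-1/2}).
\end{equation}
Tensors of the form $\nabla^\perp\nabla^\perp\zeta$ are divergence free. Hence $\pt\mu+u\cdot\nabla\mu=-\curl\dv R'$, with the symmetric tensor
\[
R'=R-w\otimes w+\sum_n\nabla^\perp\nabla^\perp\big(a_n^2\Phi_2(\e_n^\perp\cdot x)\big)-v\otimes w-w\otimes v-\pt\big(\nabla\nabla^\perp\chi+(\nabla\nabla^\perp\chi)^{\mathsf T}\big).
\]
The first three terms cancel up to $O(\lambda^{-1})$, so $\|R'\|_{L^1}\le C\lambda^{-1/2}$ at every time.

Let $R^\circ$ be the traceless part of $R'$. Fix $0\le\chi_D\in C_c^\infty(D)$ equal to one on the supports of $m$ and $R$. For unit vectors $\e$ put
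\[
\rho(t,x,\e)=4\,\e\cdot R^\circ\e+4\chi_D\big(|R^\circ|^2+\lambda^{-2}\big)^{1/2}\ge0,\qquad f=-\big\langle(\e\cdot\nabla\rho)\,\e\big\rangle,
\]
where $\langle\cdot\rangle$ is the average over $\e$. The tensor $\langle\rho\,\e\otimes\e\rangle-R'$ is scalar. Thus
\begin{equation}\label{cont}
\pt\mu+\dv(\mu u+Jf)=0,\qquad \int\langle\rho\rangle\,dx\le C\lambda^{-1/2}.
\end{equation}

\smallskip\noindent\textsc{Step 3. Two lattices.} Let $\Lambda=\lambda^C\ge\lambda$ bound the $C^2(D)$ norms of $\mu,u,\rho,f$. Set
\[
n_0=\Lambda^4,\qquad h=\Lambda^{-100},\qquad \ell=h^{1/3},\qquad L=h^{-6}.
\]
We write $\mu$ as the difference of the densities $n_0+\mu$ and $n_0$ on $D$. By \eqref{cont}, the first is carried by the field $(\mu u+Jf)/(n_0+\mu)$. This field has compact support in $D$ and $C^1$ norm $o(1)$. The second density is at rest.

The \emph{positive} vortices start at the points $x_i\in h\mathbb Z^2\cap D$, follow this field, and have circulations $h^2(n_0+\mu(0,x_i))$. The \emph{negative} vortices stay at the points of $(h\mathbb Z^2+x_*)\cap D$ and have circulation $-n_0h^2$. The shifts $x_*\in[0,h)^2$ that bring two vortices of opposite signs within $h^5$ at some time form a set of area $O(h^{-2}h^5)$. We choose $x_*$ outside this set.

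Let $\alpha_i=\gamma_i/(n_0+\mu(t,Z_i))$ for positive vortices and $\alpha_i=h^2$ for negative ones. Up to a factor $1+O(h)$, these are the areas of the deformed lattice cells. So for each sign, sums with weights $\alpha_i$ are Riemann sums of mesh $O(h)$ over $D$.

Call two vortices of opposite signs a \emph{close pair} if their distance is less than $h$. Place the anchors at $y(t)$. Summing over cells, we find that $b_i=u(Z_i)+O(n_0h\log\frac1h)$, apart from the terms $\gamma_j\mathsf k(Z_i-Z_j)$ of close pairs. The force required by \eqref{nom} is $J\gamma_i(b_i+\beta_i-\dot Z_i)$. Up to $O(\alpha_in_0^2h\log\frac1h)$, it equals
\begin{equation}\label{req}
\sum_{j:\ \{i,j\}\text{ close}}\frac{|\gamma_i\gamma_j|}{2\pi}\frac{Z_i-Z_j}{|Z_i-Z_j|^2}+
\begin{cases}\alpha_i(f+n_0Ju)(Z_i),&i\text{ positive},\\ -\alpha_in_0Ju(Z_i),&i\text{ negative}.\end{cases}
\end{equation}

\smallskip\noindent\textsc{Step 4. Struts between the lattices.} The sum in \eqref{req} is already a system of struts, of load $O(n_0^2h^2)$. Let $q\ge0$ be smooth, radial and supported in $\{1<|x|<2\}$, with $\int q|x|^2=2$. Put $x_{ij}=Z_i-Z_j$. We add struts with
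\[
\frac{\phi_{ij}}{|x_{ij}|}=\alpha_i\alpha_j\,\ell^{-4}q(x_{ij}/\ell)\times
\begin{cases}\rho\big(t,\frac12(Z_i+Z_j),x_{ij}/|x_{ij}|\big),&i,j\text{ positive},\\
n_0\big(2\ell\Lambda+x_{ij}\cdot Ju(Z_i)\big),&i\text{ positive},\ j\text{ negative}.\end{cases}
\]
These intensities are nonnegative. Their load is $\int\langle\rho\rangle+O(n_0\Lambda\ell)$.

Replace sums by integrals and expand to first order in $x_{ij}$. The first family then gives the force $\alpha_if(Z_i)$, and the second gives $\pm\alpha_in_0Ju(Z_i)$. The errors are $O(\alpha_in_0\Lambda(\ell+h/\ell^2))$, except within $3\ell$ of $\partial D$, where they are $O(\alpha_in_0\Lambda)$. So the forces $\mathsf r_i$ that are still missing satisfy $\sum|\mathsf r_i|\le h^{1/4}$.

\smallskip\noindent\textsc{Step 5. Struts to the anchors.} If the anchors are at $Y$ instead of $y$, the missing force becomes $\mathsf r_i+\gamma_iJU_Y(Z_i)$, where $U_Y=\lambda^{-1}\sum_a\K(\delta_{Y_a}-\delta_{y_a})$. By \eqref{bary} it is supplied exactly by
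\[
\frac{\phi_{ia}}{|Z_i-Y_a|}=\big(\lambda^{-2}\alpha_i+C_1|\mathsf r_i|\big)\mathsf p_a(Z_i,Y)+\mathsf q_a(Z_i,Y)\cdot\big(\mathsf r_i+\gamma_iJU_Y(Z_i)\big),
\]
where $C_1=\sup|\mathsf q_a|/\mathsf p_a$. We define $Y(t)$ by \eqref{nom}, with the reactions of these struts and $Y(0)=y(0)$.

The first estimate in (c) holds because the lattice sum equals $\int\zeta\mu+O(n_0h)$ and $\|w\|_{L^1}\le C\lambda^{-1/2}$. It shows that the right side of the equation for $\dot Y$ has Lipschitz constant $O(1)$ in $Y$. The terms $\lambda^{-2}\alpha_i\mathsf p_a$ give a Riemann sum for \eqref{base}. So $y$ solves the same equation up to $O(\lambda h^{1/4})$, and $|Y-y|\le C\lambda h^{1/4}$. Then $|\gamma_iU_Y|\le Cn_0h^{1/4}\alpha_i=o(\lambda^{-2}\alpha_i)$, which proves $\phi_{ia}\ge0$. These struts have load $O(\lambda^{-2})$.

Let $Z$ consist of the two lattices and $Y$. Only $Y$ depends on $\beta$, and (a) follows from Gronwall's lemma. Riemann sums give $H(Z)=\E(\mu)+O(\lambda^{-1})$; the close pairs contribute only $O(n_0^2h^2\log\frac1h)$. With \eqref{enmu} this proves (b). By \eqref{nom} and \eqref{load}, the second sum in (c) equals $\int(\mu u+Jf)\cdot\zeta+O(1)$. This is $O(1)$, because $\mu=\chi_D(\curl u-1)$, $(\curl u)Ju=\dv(u\otimes u)-\frac12\nabla|u|^2$ and $\|u\|_{L^2(D)}\le C$.
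\end{proof}

\section{The fast dipole}\label{s4}

Let $A$ be large, let $d\le A^{-C}$ with $C$ large, and put $\varrho=d^{1/7}$. We consider at most $A$ \emph{slow} vortices $z_i$ and a \emph{dipole}, made of two vortices $x^\pm$ of circulations $\pm\Gamma$. We assume $A^{-1}\le|\gamma_i|\le c_*\Gamma\le c_*$, where $c_*$ is a small absolute constant. The symbols $H(z)$ and $b_i(z)$ refer to the slow vortices alone. Set
\[
P=x^+-x^-,\qquad \n=-JP/|P|,\qquad V=\Gamma/(2\pi|P|).
\]
An isolated dipole moves with velocity $V\n$.

The configuration depends on a real parameter $s$. We assume that positions and velocities are continuous in $(s,t)$. We also assume that they satisfy the point vortex system of all the vortices, with errors at most $d^{10}$, as long as $t\le1$ and the vortices stay in a fixed compact subset of $\Omega$ at mutual distances at least $d^2$. Nothing else is assumed about the errors.

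The total Hamiltonian is then conserved up to $O_A(d^8)$. Suppose that $|P(0)|=d$, and that at times $0$ and $t$ the slow vortices are $A^{-1}$ apart and at distance at least $\varrho$ from $x^+$. As long as $|P|\le2d$, we obtain
\begin{equation}\label{width}
|P(t)|=d\exp\Big(\frac{2\pi}{\Gamma^2}\big[H(z(0))-H(z(t))\big]\Big)\big(1+O_A(d^{1/2})\big).
\end{equation}

\begin{definition}
A \emph{fan at $i$} is a compact interval of parameters with a continuous time $t(s)$, such that at this time
\[
|x^+-z_i|=\varrho,\qquad |x^+-z_i-\varrho\,\n|\le3d^{1/5},
\]
and a continuous argument of $\n$ covers an interval of length $5\pi$ as $s$ varies.
\end{definition}

A dipole that hits a weak vortex can carry it around a small circle and release it in any direction; compare the three-vortex motions in \cite{Aref}. The next lemma is a robust form of this fact.

\begin{lemma}\label{bounce}
Consider a fan at $i$, and let $j\ne i$. Assume that at the times $t(s)\le\frac34$:
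\begin{itemize}
\item[$\cdot$] the slow vortices are $A^{-1}$ apart and lie in a fixed convex set, compactly contained in the set above, and $0.99\le|P|/d\le1.01$;
\item[$\cdot$] the direction $\e$ of $z_j-z_i$ varies with $s$ by an angle less than $1$;
\item[$\cdot$] the segment $[z_i,z_j]$ is at distance at least $d^{1/10}$ from the other slow vortices.
\end{itemize}
Let $2\pi\le\Theta\le|\gamma_j|d^{-3/2}/10$. Then a subinterval carries a fan at $j$, with times $t'(s)$, on which $\n(t)=\e+O_A(\varrho)$ and
\begin{gather}
t'-t=\frac{2\pi|P|}{\Gamma}|z_j-z_i|+\frac{2\pi|P|^2\Theta}{|\gamma_j|}\Big(1+O\Big(\frac{|\gamma_j|}\Gamma\Big)\Big)+O_A(d\varrho),\label{dur}\\
\gamma_l\big(z_l(t')-z_l(t)\big)=\int_t^{t'}\gamma_lb_l(z)+\delta_{lj}\,\Gamma|P|\,J\big(\n(t)-\n(t')\big)+O_A(d^{3/2}).\label{imp}
\end{gather}
Here $|P|$ and $|z_j-z_i|$ are taken at time $t$. Between $t$ and $t'$ the point $x^+$ enters only the $j$-th of the discs $B(z_l,\varrho)$. It crosses the annulus $\frac\varrho3\le|x^+-z_j|\le\frac{2\varrho}3$ exactly twice, with monotone distance each time.
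\end{lemma}

We call the passage from one fan to the next a \emph{leg}.

\begin{proof}
\textsc{Flight.} While $x^+$ is at distance at least $d^{1/4}$ from the slow vortices, we have $\dot P=O_A(d^{1/2})$, $\dot x^+=V\n+O_A(d^{-1/4})$ and $\dot z_l=O_A(1)$. So during a time $O_A(d)$ the dipole moves on a straight line relative to the slow vortices. The errors in its position, in $\n$ and in $|P|/d$ are $O_A(d^{1/2})$.

The angle between $\n$ and $z_j-x^+$ crosses $0$ modulo $2\pi$ inside the fan. Restrict to a subinterval on which $\n$ points towards $z_j$ and $(x^+-z_j)\cdot J\n$ goes from one of the values $\pm d^{1/5}$ to the other, staying between them. Put $\xi=x^+-z_j$ and $\gamma=\gamma_j$. The dipole avoids the other discs. It reaches $|\xi|=\varrho$ transversally, at a continuous time $t_0(s)$.

\smallskip\noindent\textsc{Encounter.} We follow the motion while $|\xi|\le\varrho$, for a time at most $d^{1/2}$. Let $U=\Gamma(\mathsf k(\xi-P)-\mathsf k(\xi))$ be the velocity induced by the dipole at $z_j$. The remaining field has gradient $O_A(1)$ near $z_j$. Hence
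\begin{equation}\label{three}
\dot P=-\frac\gamma\Gamma U+O_A(d),\qquad \dot\xi=V\n-U+\gamma\mathsf k(\xi)+O_A(\varrho),\qquad |U|=\frac{\Gamma|P|}{2\pi|\xi||\xi-P|}.
\end{equation}
In particular $\frac d{dt}(\gamma z_j+\Gamma P)=\gamma b_j+O_A(d)$, while $\dot z_l=b_l+O_A(d)$ for $l\neq j$.

The free three-vortex system conserves
\[
\Gamma\log|P|+\gamma\log\frac{|\xi-P|}{|\xi|}\qquad\text{and}\qquad\Gamma|P|^2-\gamma\big(|\xi|^2-|\xi-P|^2\big).
\]
Here the first quantity has derivative $O_A(1)$. The second has derivative $O_A(d^2)$ when $|\xi|\le3d$. Using the first when $|\xi|\ge3d$ and the second otherwise, we see that $|P|$ changes by a factor $1+O(|\gamma|/\Gamma)$. The first then bounds $|\log(|\xi-P|/|\xi|)|$ by an absolute constant. Thus $|\xi|,|\xi-P|\ge cd$, and no collision occurs.

Let $\theta$ be a continuous argument of $\n$. By \eqref{three}, $|\xi||\dot P|\le C|\gamma|$, and
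\[
\dot\theta=\frac\gamma\Gamma\,\frac{U\cdot\n}{|P|}+O_A(1),\qquad \frac d{dt}\frac{\xi\cdot\n}{|P|}=\frac{V-U\cdot\n}{|P|}+O\Big(\frac{|\gamma|}{d^2}\Big).
\]
Eliminating $U$, we find that after a delay $\tau$
\begin{equation}\label{turn}
\theta(t_0+\tau)-\theta(t_0)=\frac{\gamma\,\tau}{2\pi|P(t_0)|^2}\Big(1+O\Big(\frac{|\gamma|}\Gamma\Big)\Big)+O\Big(\frac{|\gamma|\varrho}{\Gamma d}\Big).
\end{equation}

\smallskip\noindent\textsc{Exit.} Let $\tau(s)$ be the delay until $|\xi|=\varrho$ again, capped at $d^{1/2}$. The motion is straight when $|\xi|\ge d^{1/4}$. So any exit is transversal and satisfies $|\xi-\varrho\n|\le3d^{1/5}$, and the annulus is crossed as claimed. In particular $\tau$ is continuous. At the two endpoints of the parameter interval the dipole passes straight by $z_j$, and $\theta$ changes by $o(1)$.

We claim that $\tau$ reaches the cap. Otherwise consider $(\xi\cdot J\n,\xi\cdot\n)$ on the region $t_0(s)\le t\le t_0(s)+\tau(s)$. Its second component is negative at entry and positive at exit. Its first component has opposite signs at the two parameter endpoints. By the Poincar\'e--Miranda theorem $\xi$ vanishes somewhere, which we have excluded.

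Now let $s$ go from one endpoint to the first parameter where the cap is reached. By \eqref{turn}, the total turning at exit goes continuously from $o(1)$ to more than $\Theta+7\pi$ in absolute value. Restrict to a subinterval where it goes from $\Theta$ to $\Theta+7\pi$, staying between these values. This is a fan at $j$, and \eqref{turn} gives \eqref{dur}.

At exit, the first conserved quantity gives $|P(t')|=|P(t)|(1+O_A(d^{1/2}))$. During the flight, $\dot P$ and $\dot z_l-b_l$ are $O_A(d/\varrho^2)$. Since $P=|P|J\n$, the identities stated after \eqref{three} give \eqref{imp}.
\end{proof}

\section{Construction of the unforced solutions}\label{s5}

\begin{proposition}\label{real}
Let $\delta,T_*,m$ be as in Lemma \ref{sub}. For large $\lambda$ there are a regular solution $u=\K(1+\hat m)$ on an interval $[0,\hat T]$, with $\hat T\le T$, and an increasing homeomorphism $\tau:[0,T_*]\to[0,\hat T]$, with the following properties. The support of $\hat m$ lies in a compact set independent of $\lambda$. As $\lambda\to\infty$,
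\[
\tfrac12\|u(0)-\ub\|_{L^2}^2\to\delta,\qquad \sup_t\ \sup_{\|\zeta\|_{C^1}\le1}\Big|\int\zeta\,\big(\hat m(\tau(t))-m(t)\big)\Big|\to0 .
\]
\end{proposition}

The dipole will produce the struts of Proposition \ref{disc} up to polynomially small errors. These errors could grow like $\exp(L^C)$, so they must be corrected as they arise. We do this with additional weak vortices, whose initial data are parameters.

\subsection{Parameters and auxiliary vortices}
Set
\[
\Gamma=\lambda^{-1/8},\qquad \Delta\approx L^{-C_1},\qquad \kappa=\Delta^{C_2},\qquad \vs=\kappa^{25/2},\qquad A=\kappa^{-15},\qquad d=\kappa^{C_3},\qquad \eps=d^{C_4}.
\]
The exponents $C_1,\dots,C_4$ are large and are chosen in this order. In this section $\Delta$ is a time step, with $T_*/\Delta$ an integer. We choose $C_2$ so that errors $\OD(\kappa^{13})$ are smaller than $\Delta\vs$. The intervals $[t_k,t_{k+1}]$, $t_k=k\Delta$, are called \emph{windows}.

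The vortices of Proposition \ref{disc}, anchors included, are called \emph{tracked}. They start at $Z^0(0)$. Let $Q_1\subset\Omega$ be a compact convex neighborhood of $Q_0$. Let $\psi^0=\pb+\sum\gamma_iG(\cdot,Z_i^0)$, and let $X(t,t',\cdot)$ be the flow of $-\nabla^\perp\psi^0$ from time $t'$ to time $t$. By (c), this field converges to $v$ with all space derivatives, locally uniformly outside $Q_0$.

By the last assertion of Lemma \ref{sub}, we can fix in turn, independently of $\lambda$:
\begin{itemize}
\item[$\cdot$] a small disc near $\partial\Omega$ whose trajectories, starting at time $0$, stay away from $Q_1$;
\item[$\cdot$] a compact convex set $Q_2\subset\Omega$ whose interior contains $Q_1$ and these trajectories;
\item[$\cdot$] a smooth convex curve $\mathcal C\subset\Omega$ around $Q_2$, such that trajectories which meet $\mathcal C$ stay away from $Q_2$.
\end{itemize}
All these trajectories stay in a compact subset of $\Omega$. Near them, the space derivatives of $X$ are bounded uniformly in $\lambda$.

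\subsubsection*{Clocks.} For each window $k$ we place in the small disc a \emph{clock} vortex of circulation $p_k\kappa^{14}$. Here $p_k\in[\frac12,2]$ is a parameter. The clocks are initially $c\Delta$ apart.

\subsubsection*{Relays.} For each window $k$, tracked vortex $i$ and $c\in\{1,2\}$, take a line through $Z_i^0(t_k)$ whose direction $\e_{kic}$ is within $\Delta$ of the $c$-th coordinate vector. Take on it two \emph{sites}, within $\Delta$ of its two intersections with $\mathcal C$. Let $\ell_{kic}$ be the distance from $Z_i^0(t_k)$ to the site in the direction $\e_{kic}$, which we call the forward site.

We require general position, with margin $\Delta^C$. First, the trajectories $X(\cdot,t_k,y)$ of the sites $y$ stay apart. Second, at time $t_k$ the segment from $Z_i^0$ to any of its sites avoids the other tracked vortices and the trajectories of the clocks and of the other sites. If angles and sites are chosen uniformly at random, each of these $\OD(1)$ conditions fails, for a margin $r$, with probability $\OD(r)$. So a good choice exists.

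At each site we put a \emph{relay} of circulation $\kappa^9$. At distance $\kappa^4$ beyond it on the line we put a \emph{companion} of circulation $-\kappa^9$. At the forward site both are shifted by $o_{kic}J\e_{kic}$, where $o_{kic}\in[-\kappa,\kappa]$ is a parameter. Their initial positions are the images of these points under $X(0,t_k,\cdot)$. During $[t_k,t_k+\kappa^5]$ we prescribe a strut of intensity $\kappa^6$ between $i$ and each of its four relays. Let $\chi_k(t)\in[0,1]$ be the fraction of this interval that has elapsed at time $t$.

\subsubsection*{The reference motion.} These struts displace the relays. For a test function $\zeta$ let
\[
\mathcal A_\zeta(t,t',x,y)=\nabla_y\big[\zeta(X(t,t',y))\big]\cdot\frac{J(y-x)}{|y-x|}.
\]
For zero shifts, the expected vorticity of relays and companions is the distribution
\[
\langle\Xi^0(t),\zeta\rangle=\kappa^{11}\sum_k\chi_k(t)\sum_{i,\,y}\mathcal A_\zeta\big(t,t_k,Z_i^0(t_k),y\big),
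\]
where $y$ runs over the four sites of $(k,i)$. We apply Proposition \ref{disc} with $\beta_i=(\K\Xi^0)(Z_i^0)=\OD(\kappa^{11})$, and write $Z=Z^\beta$. The reference energy and the reference width of the dipole are
\[
H_0(t)=H(Z(t))+\langle\Xi^0(t),\psi^0(t)\rangle,\qquad \bar d(t)=d\exp\big(2\pi\Gamma^{-2}[H_0(0)-H_0(t)]\big).
\]
By (b), $\bar d=d(1+O(\lambda^{-1/4}))$.

\subsection{The itinerary}
Divide each window into equal \emph{rounds} of length $\Delta'\in[\frac18d^{1/2},\frac14d^{1/2}]$. In this subsection, positions are the reference ones at the start of the round.

A strut between tracked vortices may pass too close to a third one. We replace it by the chain of distinct tracked vortices, with the same ends, that minimizes the sum over its links of $(\text{length}-100L\vs^2)$. This chain exceeds the straight segment in length by $O_L(\vs^2)$. So each link makes an angle $O_L(\vs)$ with the segment. No other tracked vortex lies within $3\vs$ of a link. Indeed, such a vortex cannot belong to this nearly straight chain, and inserting it would add less than $100L\vs^2$ to the length.

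Give each link the mean intensity of the original strut over the round. This changes the mean forces and the load by $O_L(\vs)$. Let $\tilde\phi_{ij}$ be the resulting intensities, together with the mean intensities of the relay struts. Put
\[
\mathsf w=2\pi\Gamma^{-2}\times(\text{load of }\tilde\phi)\le C\Gamma^2,
\]
where the relay struts are measured up to the sites. The bound follows from (b), since $\lambda^{-1/2}=\Gamma^4$.

In each round the dipole is to make $\lfloor\tilde\phi_{ij}\Delta'/(2\Gamma\bar d)\rfloor$ return trips along each strut. It passes from one strut to the next along a minimal spanning tree of the tracked vortices and the clocks. An edge of such a tree is at distance at least half the minimal spacing from all the other points. The round ends with a trip along the tree to the clock of the current window. On this last leg we prescribe
\[
\Theta=(1-\mathsf w)\,\Delta'\,\kappa^{14}/(2\pi\bar d^{\,2}),
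\]
so that the dipole waits there for the rest of the round. On all other legs $\Theta=2\pi$. This finite list of legs does not depend on the parameters. Let $N_k$ be the number of legs that precede the $k$-th window.

Initially $|P|=d$, $\n=(\cos6\pi s,\sin6\pi s)$ and $x^+=Z_1(0)+\varrho\n$, where $s\in[0,1]$. Finally, we replace every vortex by a core of radius $\eps$ as in Section \ref{s2}. This defines $\hat m(0)\in C_c^\infty(\Omega)$ as a continuous function of $(p,o,s)$.

\subsection{Feedback through the initial datum}
Multiply $\pb$ and $g$ by cutoffs equal to one on a large compact subset of $\Omega$, and solve the resulting transport equation on $\R^2$. Its solutions are global and smooth, and they depend continuously on $(p,o,s)$. So do the centers of the cores and their velocities. While the supports stay where the cutoffs equal one, we have a regular solution of \eqref{P}. Lemma \ref{cores}, with $d^{-2}$ in the role of $A$, then gives the standing assumptions of Section \ref{s4}. All vortices except the dipole are slow.

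We need to observe the configuration at the start of a window, continuously in all parameters. Let $\chi$ be smooth and monotone, with $\chi=1$ on $[0,\frac13]$ and $\chi=0$ on $[\frac23,\infty)$. Define
\[
\mathcal N(t)=\frac12\sum_l\int_0^t\Big|\frac d{dt}\chi\big(|x^+-z_l|/\varrho\big)\Big|\,dt .
\]
By Lemma \ref{bounce}, $\mathcal N$ increases by one on each leg. Fix $0\le\eta\in C_c(0,1)$ with integral one. For a function $\Phi$ of the centers put
\[
\Phi^{[k]}=\int_0^1\Phi\;\eta(\mathcal N-N_k)\,\mathcal N'\,dt .
\]
This is continuous in $(p,o,s)$. If the dipole performs the first $N_k+1$ legs, $\Phi^{[k]}$ is an average of $\Phi$ over the last of them.

The feedback conditions are
\begin{equation}\label{feed}
p_k=\Big(\frac{|P|^{[k]}}{\bar d(t_k)}\Big)^2,\qquad \kappa^{11}\sum_{c=1,2}o_{kic}\frac{\e_{kic}}{\ell_{kic}}=-\gamma_i\big(z_i^{[k]}-Z_i(t_k)\big).
\end{equation}
Solve them for the left-hand variables, and truncate each value to its allowed interval. This gives a continuous map $\mathcal F(\cdot,s)$ from the box of parameters $(p,o)$ to itself.

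Browder's theorem \cite{Br} states that, for a continuous family of self-maps of a compact convex set indexed by $[0,1]$, the fixed points contain a connected set that meets both $s=0$ and $s=1$. A small neighborhood of this set is path connected. So there is a continuous path from $s=0$ to $s=1$ along which $|(p,o)-\mathcal F(p,o,s)|\le d$. We use the parameter of this path as the parameter in Section \ref{s4}. At time $0$ we have a fan at the first vortex.

\subsection{Conclusion of the proof of Proposition \ref{real}}
We apply Lemma \ref{bounce} leg after leg, shrinking the parameter interval each time. From now on $t$ is the reference time. We write $\tau(t)$ for the physical time at which the round starting at $t$ actually starts, and $z(t)$, $P(t)$ for the positions at that moment. Between rounds $\tau$ is interpolated linearly. Let $e_i=z_i-Z_i$ for tracked vortices, and $\vartheta=|P|/\bar d$.

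We argue by induction on the rounds. Assume that the rounds up to some time have been performed, with $|e_i|\le\vs$, for all parameters in the current interval. We show that $|e_i|\le\vs/2$ and that the next round can be performed. A round moves the slow vortices by only $O_A(d^{1/2})$, so this closes the induction.

\smallskip\noindent\textsc{Step 1. One round.} By \eqref{imp}, a leg from $i$ to $j$ adds $\Gamma|P|J\e$ to $\gamma_jz_j$ and subtracts it from $\gamma_iz_i$. A round has $O_A(d^{-1/2})$ legs. Only $O_A(1)$ of them are transfers or are lost by rounding. Let $\tilde F_l(z)$ and $\mathsf w(z)$ be computed from $\tilde\phi$ and the actual positions. Summing \eqref{imp} and \eqref{dur}, we obtain for every slow vortex
\begin{gather}
\gamma_l\,\frac{z_l(t+\Delta')-z_l(t)}{\Delta'}=\tau'\gamma_lb_l(z)+\vartheta J\tilde F_l(z)+O_A(\varrho),\label{round}\\
\tau'=\vartheta\,\mathsf w(z)+(1-\mathsf w)\,\vartheta^2/p_k+O(\kappa^{13}).\label{clock}
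\end{gather}
Since $H(z(0))=H_0(0)+\OD(\kappa^{13})$, formula \eqref{width} gives
\begin{equation}\label{theta}
\log\vartheta=2\pi\Gamma^{-2}\big(H_0(t)-H(z(t))\big)+\OD(\kappa^{13}).
\end{equation}

\smallskip\noindent\textsc{Step 2. The auxiliary vortices.} The following estimates are part of the induction. The auxiliary vortices contribute $\OD(\kappa^9)$ to $H(z)$. Hence $\vartheta$, $\tau'$ and the $p_k$ of the windows already begun are $1+\OD(\kappa^8)$. The shifts given by \eqref{feed} are $O(\kappa^{3/2})$. So no truncation occurs in these windows, and \eqref{feed} holds up to $O(d)$.

A relay and its companion induce on each other a velocity $O(\kappa^5)$. So all auxiliary vortices follow the flow $X$ up to $\OD(\kappa^5)$, except for the effect of the relay struts. By \eqref{round}, such a strut moves the relay at right angles to itself. If the relay starts at $y$, its displacement is
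\[
\kappa^2\chi_k(t)\,\frac{J(y-Z_i)}{|y-Z_i|}+\OD(\kappa^4).
\]
Meanwhile its distance to $z_i$ changes by $\OD(\kappa^5)$. So the companion remains at least $\kappa^4/2$ farther from $z_i$ than the relay, and never obstructs the strut. Together with general position, the choice of the chains and the choice of the tree, this verifies the hypotheses of Lemma \ref{bounce} for every leg of the next round.

The forces of two opposite relays on $i$ cancel, except for the shift. Their sum is
\[
-\kappa^6o_{kic}\,J\e_{kic}/\ell_{kic}+\OD(\kappa^8).
\]
By \eqref{feed}, the relay struts of window $k$ therefore change $\gamma_iz_i$ by
\begin{equation}\label{kick}
-\chi_k(t)\,\gamma_ie_i(t_k)+\OD(\kappa^{13}).
\end{equation}

\smallskip\noindent\textsc{Step 3. The reaction on the relays.} The correction \eqref{kick} is paid for by an extra displacement of the relays. Let $\Xi(t)$ be the vorticity of all relays and companions, viewed as point masses. By Step 2 and Taylor's formula, for $\|\zeta\|_{C^3}\le1$,
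\begin{equation}\label{react}
\langle\Xi-\Xi^0,\zeta\rangle=\sum_k\chi_k(t)\sum_{i,c}\kappa^{11}o_{kic}\,J\e_{kic}\cdot\nabla_y\mathcal A_\zeta+\OD(\kappa^{13}),
\end{equation}
where $\nabla_y\mathcal A_\zeta$ is evaluated at the forward site. Replace each line by the axis-parallel one, and each site by the corresponding point of $\mathcal C$. By \eqref{feed}, the sum over $c$ then takes the form
\[
\mathcal B_\zeta(t,t_k,Z_i(t_k))\cdot\gamma_ie_i(t_k)+O(\Delta\vs),\qquad \|\mathcal B_\zeta(t,t_k,\cdot)\|_{C^1(Q_1)}\le C .
\]
The point is that $C$ does not depend on $\lambda$. Define
\[
\mathcal X(t)=\sup_{t'\le t}\ \sup_{\|\zeta\|_{C^3}\le1}|\langle\Xi(t')-\Xi^0(t'),\zeta\rangle|,\qquad
\mathcal Y_k=\sup_{\|\zeta\|_{C^1}\le1}\Big|\sum_i\zeta(Z_i(t_k))\cdot\gamma_ie_i(t_k)\Big| .
\]
There are at most $1/\Delta$ windows, so we have shown
\begin{equation}\label{XY}
\mathcal X(t)\le C\sum_{t_k<t}\mathcal Y_k+O_L(\vs).
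\end{equation}

\smallskip\noindent\textsc{Step 4. Closing the estimates.} We have $H(z)-H_0=\langle\Xi-\Xi^0,\psi^0\rangle+O_L(\vs)$, and $\psi^0$ is uniformly smooth near the relays. So \eqref{theta} gives
\[
|\vartheta-1|\le C\Gamma^{-2}\mathcal X+O_L(\vs).
\]
Take $\zeta=\psi^0(t)$ in \eqref{react}. The terms of earlier windows have total weight $O_L(\vs/\Delta)$, and their coefficients are Lipschitz in $t$ with constant $O_L(1)$. The terms of the current window have weight $O_L(\vs)$. Hence $\vartheta$ varies by $O_L(\vs)$ within a window, and \eqref{feed} gives $\vartheta^2/p_k=1+O_L(\vs)$. Since $\mathsf w\le C\Gamma^2$, formula \eqref{clock} yields
\[
|\tau'-1|\le C\mathcal X+O_L(\vs).
\]
We have omitted a term $\OD(\kappa^8)$ due to the lengths of the relay struts. It is present for a time $O(\kappa^5)$ per window, so its integral is $\OD(\kappa^{13})$.

Subtract \eqref{nom} from \eqref{round}, and use \eqref{kick}. With $U=\K(\Xi-\Xi^0)$, we find for $t\in[t_k,t_{k+1}]$
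\begin{equation}\label{dev}
\begin{aligned}
\gamma_ie_i(t)={}&(1-\chi_k(t))\,\gamma_ie_i(t_k)\\
&+\int_{t_k}^t\Big[\gamma_iU(Z_i)+(\tau'-1)\gamma_ib_i(Z)+(\vartheta-1)JF_i\Big]+O_L(\Delta\vs).
\end{aligned}
\end{equation}
Note that $\|U\|_{C^1(Q_1)}\le C\mathcal X$. Test the bracket against $\zeta(Z_i)$, with $\|\zeta\|_{C^1}\le1$, and sum over $i$. The two estimates in (c), and \eqref{load}, bound the result by $C\mathcal X+O_L(\vs)$. Evaluating $\zeta$ at $Z_i(t_{k+1})$ instead costs a factor $1+O_L(\Delta)\le2$. Thus
\[
\mathcal Y_{k+1}\le C\Delta\,\mathcal X(t_{k+1})+O_L(\Delta\vs),\qquad \mathcal Y_0=0 .
\]
With \eqref{XY}, the discrete Gronwall lemma gives $\mathcal X=O_L(\vs)$. Now \eqref{dev} gives $e_i=O_L(\Delta\vs)$, first at the times $t_{k+1}$ and then at all times. For $C_1$ large this is less than $\vs/2$. The induction is complete.

\smallskip\noindent\textsc{Step 5. The solution.} Choose a parameter in the last interval. The corresponding solution is regular up to $\hat T=\tau(T_*)=T_*+o(1)\le T$. The auxiliary vortices and the dipole have total absolute circulation $o(1)$. So the weak convergence of $\hat m$ follows from (c), Lemma \ref{cores} and $|e_i|\le\vs$.

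Since $m(0)=0$, (c) gives $\sum\gamma_i\pb(Z_i(0))=o(1)$. Adding the energies of the cores and of the dipole, and using (b), we get
\[
\tfrac12\|u(0)-\ub\|_{L^2}^2=\tfrac12\int\hat m\,G\hat m=\delta+o(1)+O\Big(\Big(\Gamma^2+\sum_l\gamma_l^2\Big)\log\frac1\eps\Big).
\]
Because $\eps$ is a fixed power of $\lambda^{-1}$, the last term is $O(\lambda^{-1/4}\log\lambda)$. \qed

\section{Main Results}\label{s6}

We begin with examples of domains to which the results apply.

\begin{proposition}\label{examples}
Condition \eqref{N} holds in every convex polygon with an obtuse angle. It also holds if $\partial\Omega$ is smooth except at the origin, near which it is the graph $x_2=x_1^2\log^2|x_1|$. The latter domain is of class $C^{1,\alpha}$ for every $\alpha<1$.
\end{proposition}

\begin{proof}
Consider a vertex of angle $\alpha\in(\frac\pi2,\pi)$, and let $l_1,l_2$ be the distances to the lines carrying its two sides. Near the vertex, $\pb-l_1l_2/(2\cos\alpha)$ is positive and harmonic, and it vanishes on both sides. So its expansion starts with a positive multiple of $r^{\pi/\alpha}\sin(\pi\theta/\alpha)$. Hence $\sigma(r)\ge cr^{\pi/\alpha-2}$, which implies \eqref{N}.

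In the second domain $\pb\in C^{1,1/2}(\overline\Omega)$, so $\sigma(r)\le Cr^{-1/2}$. By Hopf's lemma, $\nabla\pb$ is a nonzero normal vector on the boundary. Compare its values at the origin and at the boundary point with $x_1=r$. Since $|\nabla^2\pb|\le\sigma(\dist)+\frac12$, we obtain
\[
cr\log^2r\le C\int_0^r(\sigma+1)\le Cr\big(\sigma(r^4)+1\big).
\]
Thus $\sigma(r)\ge c\log^2r$, and \eqref{N} holds.
\end{proof}

\begin{theorem}\label{Th1}
Let $\Omega$ be a bounded convex domain satisfying \eqref{N}, and let $T>0$. There are $T'\in(0,T]$, $c>0$ and regular solutions $u_j$ of the unforced system \eqref{P} on $[0,T']$ such that
\[
u_j(0)\to\ub\ \text{ in }L^2(\Omega),\qquad \int_\Omega\big(u_j(T')-\ub\big)\cdot\ub\le-c\quad\text{for all }j .
\]
\end{theorem}

\begin{proof}
We may assume $T\le1$. Take $\delta_j\to0$, and apply Proposition \ref{real} with $\lambda_j$ large. By \eqref{sub2}, $\int\pb\,m(T_*)\le\E(m(T_*))=\delta_j-2c_0$. So at the final time $T_j\le T$,
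\[
\int(u_j-\ub)\cdot\ub=\int\pb\,\hat m_j\le-c_0 .
\]
Solutions of bounded energy are equicontinuous in time in the weak topology of $L^2$. Hence the $T_j$ are bounded below. Pass to a subsequence along which they converge, and take $T'$ slightly smaller than the limit.
\end{proof}

For each $\nu>0$, problem \eqref{NS} has a unique Leray solution for every datum in $\mathcal D$.

\begin{theorem}\label{Th2}
Let $\Omega$ be a bounded convex domain satisfying \eqref{N}, and let $T>0$.
\begin{itemize}
\item[$(a)$] \emph{The inviscid limit fails.} There are $u_0\in\mathcal D$, viscosities $\nu_j\to0$ and data $u_0^j\in\mathcal D$, with $u_0^j\to u_0$ in $L^2$, for which the following holds. The solutions of \eqref{NS} with data $u_0^j$ and $f^{\nu_j}=0$ do not converge to the Yudovich solution with datum $u_0$, even in the sense of distributions on $(0,T)\times\Omega$.
\item[$(b)$] \emph{Kato's criterion fails.} There are $T'\in(0,T]$, $\nu_j\to0$ and smooth solutions of \eqref{NS} on $[0,T']$ such that
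\[
\|u^{\nu_j}(0)-\ub\|_{L^2}+\int_0^{T'}\|f^{\nu_j}\|_{L^2}\,dt+\nu_j\int_0^{T'}\|\nabla u^{\nu_j}\|_{L^2}^2\,dt\to0,
\]
while $u^{\nu_j}$ does not converge to $\ub$ in the sense of distributions.
\end{itemize}
Moreover, either $(a)$ holds with $u_0^j=u_0$ for all $j$, or both $(a)$ and $(b)$ hold with $u_0=\ub$ for one sequence of unforced Leray solutions.
\end{theorem}

\begin{proof}
Let $u_j,T',c$ be given by Theorem \ref{Th1}. All the families below are bounded in $L^2$ and weakly equicontinuous in time. For them, convergence in distributions is equivalent to weak $L^2$ convergence, uniformly in time.

$(a)$ Let $u_j^\nu$ be the unforced Leray solution with datum $u_j(0)$. If, for some $j$, $u_j^\nu$ does not converge to $u_j$ on $[0,T']$ as $\nu\to0$, then $(a)$ holds with the fixed datum $u_j(0)$.

Otherwise $u_j^\nu(T')\rightharpoonup u_j(T')$ for each $j$. Since $u_j$ conserves energy, the energy inequality forces $\nu\int_0^{T'}\|\nabla u_j^\nu\|_{L^2}^2\to0$. Choose $\nu_j<1/j$ so that this dissipation is less than $1/j$ and $\int(u_j^{\nu_j}(T')-\ub)\cdot\ub\le-c/2$. This proves $(a)$ with $u_0=\ub$, and also the last assertion.

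$(b)$ Fix $j$, and write $u=u_j=-\nabla^\perp\psi$, with $\psi=\pb+G\hat m$. Let $Q\subset\Omega$ be a compact convex set, independent of $\lambda_j$, whose interior contains the supports of $m$ and $\hat m$. We have $|Gm|\le\frac12\pb$. So by Proposition \ref{real} we may assume $|G\hat m|\le\frac34\pb$ on $\partial Q$. By the maximum principle, $\psi\ge\frac14\pb$ and $|\pt\psi|\le C_j\psi$ outside $Q$.

Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For small $\eta$ set $\tilde u=\chi(\psi/\eta)u$ outside $Q$ and $\tilde u=u$ in $Q$. This field is smooth, compactly supported and divergence free. Let $p$ be the pressure of $u$. Since $u\cdot\nabla\psi=0$,
\[
\pt\tilde u+(\tilde u\cdot\nabla)\tilde u+\nabla p=\eta^{-1}\chi'\,\pt\psi\;u+(\chi-1)\pt u+(\chi^2-1)(u\cdot\nabla)u .
\]
The right side is supported in $\{\pb\le8\eta\}$. It is bounded by $C_j(1+|\nabla u|)$, which lies in $L^\infty(0,T';L^2)$ by \eqref{cvx}. So it tends to zero in $L^1(0,T';L^2)$ as $\eta\to0$, while $\tilde u\to u$ in $C([0,T'];L^2)$. Choose first $\eta$ and then $\nu_j$ small, and include $-\nu_j\Delta\tilde u$ in the force.
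\end{proof}

\section{Additional remarks}\label{s7}

\subsection{Polygons without obtuse angles}
The convex polygons not covered by Proposition \ref{examples} are the rectangles and the non-obtuse triangles. For them the conclusion of Theorem \ref{Th1} is false.

To see this, let $\chi_r$ be a smooth cutoff, equal to one within distance $r$ of the right-angled vertices and to zero beyond distance $2r$. Let $u_r=\K(1-\chi_r)$. Then $\|u_r-\ub\|_{L^2}\le Cr$. Moreover, $u_r$ solves \eqref{P} with the force $-\chi_rJu_r$, whose $L^2$ norm is $O(r)$. By \cite{BDT,DT}, $\|\nabla u_r\|_{L^p}\le Cp$ for $p\ge2$. By the H\"older theory in polygons \cite{Gris}, $\|\nabla u_r\|_{C^{\theta}}\le r^{-C}$ for some $\theta>0$. Interpolation gives $\|\nabla u_r\|_{L^\infty}\le C\log\frac1r$. For any regular solution $u$, the energy estimate for $u-u_r$ now yields
\[
\|u(t)-\ub\|_{L^2}\le Cr^{-Ct}\big(\|u(0)-\ub\|_{L^2}+r\big),\qquad 0\le t\le1 .
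\]
Take $r=\|u(0)-\ub\|_{L^2}$, and iterate on short intervals of fixed length. We conclude that $u(0)\to\ub$ implies $u\to\ub$ in $C([0,T];L^2)$ for every $T$.

\subsection{Scope of the results and open problems}\label{open}
The approximating data in Theorems \ref{Th1} and \ref{Th2} converge in the energy norm only. The vorticities we construct are smooth but not uniformly bounded. The datum $u_0$ in Theorem \ref{Th2}$(a)$ is determined by an alternative, and we do not know which case occurs. In particular, it is open whether the limit fails in a convex polygon for a smooth datum independent of $\nu$.

If $\partial\Omega$ is smooth, then $\sigma$ is bounded and Kato's criterion holds. A counterexample there would need nonvanishing dissipation near the wall, which our method does not produce.

\end{document}
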